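\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,upquote}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\K}[2]{\langle #1 \mid #2\rangle}
\newcommand{\Q}{\mathfrak{Q}^+}
\newcommand{\Her}{\mathfrak{H}}

\title{Short proofs of two theorems on minors of non-hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lo proved that every 4-connected non-hamiltonian graph has a $K_{3,4}$ minor. We give a short proof. A counterexample would divide into two halves, each attached to the other at only four vertices, and each half can be covered separately.

We also shorten Lo's proof of the conjecture of Ding and Marshall on 3-connected non-hamiltonian graphs. As in that proof, the planar case is quoted from Lo and Ozeki. The rest follows from a theorem on graphs of girth five and an argument at one cycle of length four.
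\end{abstract}

\section{Introduction}

Tutte's theorem~\cite{Tutte} on Hamilton cycles in 4-connected planar graphs shows that a 4-connected graph without a Hamilton cycle has a $K_{3,3}$ minor. Ding and Marshall~\cite{DM} asked whether $K_{3,3}$ can be replaced by $K_{3,4}$, and Lo showed that it can.

\begin{theorem}[Lo~\cite{Lo}]\label{thm:4}
Every $4$-connected graph with no $K_{3,4}$ minor is hamiltonian.
\end{theorem}

The same paper settles a conjecture from~\cite{DM}. Let $\Q$ be the cube with one vertex duplicated, and let $\Her$ be the Herschel graph.

\begin{theorem}[Lo~\cite{Lo}]\label{thm:3}
Every $3$-connected graph with no $K_{3,4}$, $\Q$ or $\Her$ minor is hamiltonian.
\end{theorem}

The proofs in~\cite{Lo} start from the excluded minors for the projective plane. They use Seymour's splitter theorem, the subdivisions of Johnson and Thomas~\cite{JT} and several dozen auxiliary graphs to obtain spanning subdivisions, and then locate the chords of these subdivisions. Theorem~\ref{thm:3} needs a further long analysis of projective-planar graphs, based on Robertson's theorem on the Wagner graph. Lo~\cite{Lo2} has since characterized the graphs with no $K_{3,4}$ minor and strengthened Theorem~\ref{thm:4}, building on the same spanning subdivisions.

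For Theorem~\ref{thm:4} we keep Lo's first step, which shows that a counterexample has one of four graphs $D_{17}$, $E_{20}$, $E_{22}$, $F_4$ as a minor. An elementary lemma on vertices of degree three reduces these to $D_{17}$, which consists of two copies of $K_4$ joined by a matching. We grow the two copies into 2-connected halves of the whole graph and show that each half has only four vertices with neighbors in the other. We never have to determine the halves: apart from one case, which is handled by induction, the tripod theorem makes them planar and a theorem of Thomassen covers them by paths.

For Theorem~\ref{thm:3} we do not use the projective plane. A theorem of Thomas and Thomson provides a cycle of length four, and the two paths theorem provides two disjoint paths crossing over it. When these paths are chosen as long as possible, they cover the graph. We do not reprove the planar case of Theorem~\ref{thm:3}; like~\cite{Lo}, we take it from the manuscript~\cite{LO}. The proof of Theorem~\ref{thm:4} does not depend on that manuscript.

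Section~\ref{sec:pre} collects notation and the results we quote. Theorem~\ref{thm:3} is proved in Section~\ref{sec:three}. Sections~\ref{sec:minors} and~\ref{sec:four}, which can be read independently of Section~\ref{sec:three}, prove Theorem~\ref{thm:4}.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple, and we often identify a path with its vertex set. We write $P[u,v]$ for a subpath of $P$ and $P(u,v)$ for its interior. For a vertex set $A$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$. A non-empty vertex set is \emph{connected} if it induces a connected subgraph. Two disjoint sets are \emph{adjacent} if an edge joins them. Any $k\ge1$ disjoint connected subsets of a connected set extend to a partition of it into $k$ connected sets.

A \emph{model} of $H$ in $G$ is a family of disjoint connected \emph{branch sets} $V_v$, $v\in V(H)$, such that $V_u$ and $V_v$ are adjacent whenever $uv\in E(H)$. If $G$ is connected, a model can be made \emph{spanning}, so that its sets partition $V(G)$. We write a model of $K_{3,4}$ as $\K{A_1,A_2,A_3}{B_1,B_2,B_3,B_4}$. In such lists, juxtaposition denotes union.

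Let $A_1,A_2,A_3$ be disjoint connected sets. A \emph{pair} on them consists of two further disjoint connected sets, each adjacent to all three. A \emph{cap} on them consists of further disjoint connected sets $C,B_1,B_2,B_3$, where $B_i$ is adjacent to the \emph{center} $C$ and to both $A_j$ with $j\ne i$. Two disjoint pairs give a $K_{3,4}$ minor, a pair and a disjoint cap give a $\Q$ minor, and two disjoint caps give an $\Her$ minor.

Several of our proofs take a connected set as large as possible while some structure survives outside it. This is a standard device, familiar from Tutte's work on non-separating cycles~\cite{Tutte2}.

\subsection{Drawings in a disc and Tutte paths}

A \emph{tripod} on vertices $v_1,v_2,v_3$ consists of disjoint connected sets $L_i\ni v_i$ and two further vertices, its \emph{hubs}, each adjacent to every $L_i$. A pair on $L_1,L_2,L_3$ yields a tripod: each of its sets contains a vertex with three paths to $L_1,L_2,L_3$ that are otherwise disjoint, and the interiors of these paths can be added to the $L_i$.

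The next statement combines the tripod theorem and the two paths theorem, in the forms given by Robertson, Seymour and Thomas.

\begin{theorem}[{\cite[(3.5) and (2.4)]{RST}}]\label{thm:disc}
Let $k\in\{3,4\}$ and let $v_1,\dots,v_k$ be distinct vertices of a graph $J$. Suppose that $|N(A)|\ge k$ for every $A\subseteq V(J)\setminus\{v_1,\dots,v_k\}$ with $|A|\ge2$, and that $J$ cannot be drawn in a disc with $v_1,\dots,v_k$ on the boundary in this order. If $k=3$, then $J$ has a tripod on $v_1,v_2,v_3$. If $k=4$, then $J$ has disjoint $v_1$--$v_3$ and $v_2$--$v_4$ paths.
\end{theorem}

\begin{theorem}[Thomassen~\cite{Thomassen}]\label{thm:path}
Let $J$ be a $2$-connected plane graph, let $v$ and $e$ be a vertex and an edge of its outer cycle, and let $u\ne v$ be any vertex. Then $J$ has a $v$--$u$ path $P$ through $e$ such that each component of $J-P$ has at most three neighbors on $P$.
\end{theorem}

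\subsection{Two lists of unavoidable minors}

We use the following four graphs.
\begin{itemize}
\item $D_{17}$ consists of complete graphs on $x_1,\dots,x_4$ and on $y_1,\dots,y_4$, and the edges $x_iy_i$.
\item $E_{20}$ consists of a complete graph on $y_1,\dots,y_4$, a $K_{2,3}$ with sides $\{c,h\}$ and $\{m_1,m_2,m_3\}$, and the edges $m_1y_1,m_2y_2,m_3y_3,hy_4$.
\item $F_4$ consists of this $K_{2,3}$, a primed copy of it, and the edges $m_1m_1',m_2m_2',m_3h',hm_3'$.
\item $E_{22}$ has vertices $z,u_1,\dots,u_4,v_1,\dots,v_4$, all edges $zv_j$, and all edges $u_iv_j$ with $i\ne j$.
\end{itemize}

Thomas and Yu~\cite{TY} proved that 4-connected projective-planar graphs are hamiltonian. By a result of Robertson, Seymour and Thomas (see~\cite{DI}), a 3-connected graph that is not projective-planar has as a minor one of the 23 graphs on Archdeacon's list~\cite{Archdeacon} that are 3-connected. Four of them are the graphs above, and Appendix~\ref{sec:list} exhibits a $K_{3,4}$ minor in each of the other nineteen. This gives the starting point of~\cite{Lo}.

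\begin{lemma}\label{lem:start}
A $4$-connected non-hamiltonian graph has a $K_{3,4}$, $D_{17}$, $E_{20}$, $E_{22}$ or $F_4$ minor.
\end{lemma}

Thomas and Thomson~\cite[Theorem~1.6]{TT} proved that a graph of minimum degree at least three and girth at least five has the Petersen graph, Triplex, Basket or the dodecahedron as a minor. The descriptions below follow~\cite{Pinter}, up to relabeling.

\begin{lemma}\label{lem:girth}
A graph of minimum degree at least three and girth at least five has a $K_{3,4}$ or $\Her$ minor.
\end{lemma}
\begin{proof}
Deleting four independent vertices from the Petersen graph leaves three disjoint edges, each adjacent to all four vertices.

Triplex is a cycle $v_0\dots v_8$ with vertices $a_0,a_1,a_2$, where $a_i$ is adjacent to $v_i,v_{i+3},v_{i+6}$. It contains $\K{a_0v_0,\,v_4a_1v_7,\,v_2a_2v_5}{v_1,v_3,v_6,v_8}$.

Basket consists of cycles $v_0\dots v_7$ and $u_1u_3u_5u_7$, the four edges $u_iv_i$, and the edges $v_0v_4,v_2v_6$. It contains $\K{v_0v_4,\,v_2v_6,\,u_1u_3u_5u_7}{v_1,v_3,v_5,v_7}$.

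Deleting two antipodal vertices of the dodecahedron and their neighbors leaves a 12-cycle. It splits into three paths of four vertices on which the two deleted claws are caps.
\end{proof}

\subsection{Minor-minimal counterexamples}

\begin{lemma}\label{lem:min}
Let $G$ be a minor-minimal counterexample to Theorem~\ref{thm:3}.
\begin{enumerate}
\item[(i)] \textup{(Ding and Marshall~\cite{DM})} Every $3$-cut of $G$ is independent and leaves exactly two components, one of which is a single vertex.
\item[(ii)] \textup{(Lo and Ozeki~\cite{LO})} $G$ is not planar.
\end{enumerate}
\end{lemma}

\section{Crossing paths and Hamilton cycles in 3-connected graphs}\label{sec:three}

In this section we prove Theorem~\ref{thm:3}. Let $G$ be a minor-minimal counterexample. We mostly use Lemma~\ref{lem:min}(i) in the following form.
\begin{itemize}
\item[(A)] If $A\ne\emptyset$, $|N(A)|\le3$, and two vertices lie outside $A\cup N(A)$, then $A$ is a single vertex of degree three.
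\end{itemize}

The first claim is from~\cite{LO}; we include a proof.

\begin{claim}\label{cla:deg}
Every edge of $G$ has an end of degree three, and $G$ has no triangle.
\end{claim}
\begin{proof}
Suppose that both ends of $uv$ have degree at least four. By minimality $G-uv$ has a 2-cut $\{x,y\}$. It leaves two components $U\ni u$ and $V\ni v$, each with at least two vertices. By (A), $U-u$ is a single vertex, so $u$ is adjacent to $x$ and $y$. Then $\{u,x,y\}$ is a 3-cut that is not independent. Hence a triangle would contain a vertex of degree three, and the neighbors of this vertex would also form such a cut.
\end{proof}

A \emph{square} is a cycle $pqp'q'$, labeled so that $p$ and $p'$ have degree three. By Lemma~\ref{lem:girth} and Claim~\ref{cla:deg}, $G$ has a square. A set that avoids it and has at least two vertices has at least four neighbors; otherwise, by (A), three vertices of the square would form a cut. Since $G$ is not planar, Theorem~\ref{thm:disc} gives disjoint $p$--$p'$ and $q$--$q'$ paths.

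A \emph{double $a$--$a'$ path} in a graph $J$ consists of disjoint non-empty paths $S,T,L,O$, where $S$ runs from $a$ to a vertex $s$, $T$ runs from $a'$ to a vertex $t$, and both $sLt$ and $sOt$ are paths. Its \emph{core} $K$ is the union of the components of $J-\{s,t\}$ that meet $L\cup O$. It is \emph{tight} if $K$ is disjoint from $S\cup T$.

A double path with $|S\cup T|$ minimum is tight. Otherwise $J-\{s,t\}$ has a path from, say, $z\in S$ to $L$ with no internal vertex on the double path. This path continues along $L$ to $t$, and a second route from $z$ to $t$ follows $S$ and $O$. So $z$ could replace $s$.

\begin{claim}\label{cla:double}
If $pqp'q'$ is a square and $P$ is a $p$--$p'$ path in $G-\{q,q'\}$, then $G-P$ has no double $q$--$q'$ path.
\end{claim}
\begin{proof}
Suppose otherwise. Choose a maximal connected set $R$, containing the interior of $P$ and avoiding $p,p'$, such that $J=G-R-\{p,p'\}$ has a double $q$--$q'$ path. Take a tight one, with the notation above. Call a vertex of $K$ an \emph{exit} if it has a neighbor in $R$. By the choice of $R$, every exit lies on every double $q$--$q'$ path of $J$.

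Since $p$ and $p'$ have no neighbors in $K$, there is an exit by (A). If both $L$ and $O$ contain exits, we have $\K{S,T,R}{p,p',L,O}$. So we may assume that all exits lie on $L$. Shorten $O$ so that $sOt$ has no chord, except possibly $st$.

Let $x$ be the exit nearest to $s$ on $L$. No component of $K-O-x$ has two non-consecutive neighbors on the path $sOt$, as this would give a double path avoiding $x$. A component without an exit would therefore be, by (A), a single vertex in a triangle. So every component contains an exit, and hence contains the part of $L$ after $x$. It is then adjacent to $t$, so its only other possible neighbor on $sOt$ is the last vertex of $O$.

It follows that $x$ is the first vertex of $L$, and that the only neighbors of $s$ in $K$ are $x$ and the first vertex $y$ of $O$. As there is no triangle, a third neighbor of $y$ lies in $K-O-x$. Therefore $O=\{y\}$, and the last exit $x'$ on $L$ differs from $x$. By symmetry, the neighbors of $t$ in $K$ are $x'$ and $y$.

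The third neighbor of $y$ thus lies in a component $C$ of $K-\{x,x',y\}$. If $C$ contains an exit, then it contains $L(x,x')$. If not, then $N(C)=\{x,x',y\}$ by 3-connectivity. In both cases $C,x,x',y$ form a cap on $S,T,R$. Together with the pair $p,p'$, this gives a $\Q$ minor.
\end{proof}

Now choose a square $pqp'q'$, a $q$--$q'$ path $M$ and a disjoint $p$--$p'$ path $P$, first with $M$ as long as possible and then with $P$ as long as possible.
\begin{itemize}
\item[(B)] For every $p$--$p'$ path $P'$ in $G-M$, each component of $G-M-P'$ has at most one neighbor on $M$, and hence at least two on $P'$.
\end{itemize}
Indeed, two consecutive neighbors would let us lengthen $M$, and two non-consecutive ones would contradict Claim~\ref{cla:double}. In particular, $G-M$ is connected.

The paths $P$ and $M$ form a cycle with the edges $p'q$ and $q'p$, so they miss some vertex. By (B) and the choice of $P$, some component of $G-M-P$ has two non-consecutive neighbors on $P$. Hence $G-M$ has a tight double $p$--$p'$ path $S,T,L,O$, with core $K$. As $p$ and $p'$ have degree one in $G-M$, we have $s\ne p$ and $t\ne p'$. Partition $K$ into connected sets $B\supseteq L$ and $B'\supseteq O$. Partition the vertices outside $M\cup K\cup\{p,p'\}$ into connected sets $S^*\supseteq S-p$ and $T^*\supseteq T-p'$.

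By (B), each of $B$ and $B'$ has at most one neighbor on $M$, while by (A) their union has at least two. Let $w\ne w'$ be the neighbors of $B$ and $B'$ on $M$, respectively. If both are internal, we have $\K{S,T,M(q,q')}{q,q',B,B'}$. By symmetry, we may therefore assume that $w'=q$.

If $M(q,w)$ is adjacent to $S^*$, then the sets $\{q\},M[w,q'],S^*$ carry the pair $p,M(q,w)$ and the cap $T^*,p',B,B'$ with center $T^*$. This is a $\Q$ minor. If $M(w,q')$ is adjacent to $S^*$, we have
\[
\K{M[q,w],\ S^*,\ T^*p'q'}{B,\ B',\ p,\ M(w,q')}.
\]
The same arguments apply to $T^*$. Thus $M(q,q')-w$ has no neighbors other than $q,w,q'$. If it were non-empty, then by (A) it would be a single vertex, in a triangle with $w$ and an end of $M$. So $M=qwq'$.

Now $q$ is adjacent to $p$, $p'$, $w$ and $B'$, so $w$ has degree three by Claim~\ref{cla:deg}. Hence $pqwq'$ is a square. There is a $p$--$w$ path through $S^*$ and $B$, and a disjoint $q$--$q'$ path through $B'$, $T^*$ and $p'$. The latter is longer than $M$. This contradiction proves Theorem~\ref{thm:3}.

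\section{Minors of 4-connected graphs with no $K_{3,4}$ minor}\label{sec:minors}

Throughout this section, $G$ is 4-connected and has no $K_{3,4}$ minor. The following lemma is a simple relative of the connectivity arguments in~\cite{DI,JT}.

\begin{lemma}\label{lem:raise}
Let $H$ be a minor of $G$ with at least five vertices, and let $v$ be a vertex of degree three in no triangle of $H$. Then $G$ has a minor obtained from $H$ in one of the following ways:
\begin{enumerate}
\item[(a)] add a new edge at $v$;
\item[(b)] replace a neighbor $u$ of $v$ by two adjacent vertices, both adjacent to $v$, and distribute the other edges at $u$ between them, at least two to each.
\end{enumerate}
In particular, \textup{(a)} holds if the neighbors of $v$ have degree at most four.
\end{lemma}
\begin{proof}
Take a spanning model with $V_v$ maximal. Unless (a) holds, $N(V_v)$ is a cut contained in three branch sets, so one of them, $V_u$, contains two of its vertices. Partition $V_u$ into two connected parts adjacent to $V_v$. Assign each edge $uu'\ne uv$ to a part adjacent to $V_{u'}$. A part receiving no edge could be added to $V_v$. If a part receives only $uu'$, adding it to $V_{u'}$ gives (a). Otherwise we have (b).
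\end{proof}

The next statement was also proved in~\cite{Lo}.

\begin{proposition}\label{pro:E22}
$G$ has no $E_{22}$ minor.
\end{proposition}
\begin{proof}
Otherwise, apply Lemma~\ref{lem:raise} in turn to each $u_i$ that still has degree three, stopping if an edge $u_iv_i$ appears. Until then the $v_j$ keep degree four. If we never stop, every $u_i$ gets a neighbor in $\{z,u_1,\dots,u_4\}$. Then two of the $u_i$ have a common such neighbor, or the $u_i$ are perfectly matched. Up to symmetry, one of the following rows applies.
\[
\begin{array}{l@{\qquad}l}
\text{new edges}&\text{model of }K_{3,4}\\ \hline
u_1v_1&\K{v_1,\ v_2,\ v_3u_2v_4}{z,u_1,u_3,u_4}\\
zu_3,\ zu_4&\K{z,\ u_1v_2,\ u_2v_1}{v_3,v_4,u_3,u_4}\\
u_1u_3,\ u_1u_4&\K{u_1,\ zv_2,\ u_2v_1}{v_3,v_4,u_3,u_4}\\
u_1u_2,\ u_3u_4&\K{z,\ u_1u_2,\ u_3u_4}{v_1,v_2,v_3,v_4}
\end{array}
\]
Each row is a contradiction.
\end{proof}

\begin{proposition}\label{pro:D17}
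If $G$ has an $F_4$ or $E_{20}$ minor, then it has a $D_{17}$ minor.
\end{proposition}
\begin{proof}
If an edge $m_im_j$ is added to the $K_{2,3}$, then contracting $c$ into the third $m_k$ produces a $K_4$. This turns $F_4$ into $E_{20}$ and $E_{20}$ into $D_{17}$. So it suffices to obtain such an edge.

In $F_4$, apply Lemma~\ref{lem:raise} to $m_3$. Up to symmetry, the other outcomes are the first three rows below.

In $E_{20}$, apply the lemma to $m_1$. By symmetry and the fourth row, we may assume that the new edge is $m_1y_2$. Now apply it to $m_2$ in $E_{20}+m_1y_2$. The edge $m_2y_4$ is symmetric to the fourth row. In outcome (b), $y_2$ is replaced by a vertex, still called $y_2$, that keeps $m_1$ and one $y_k$, and a vertex $t$ that takes the other two of $y_1,y_3,y_4$. So the last five rows cover the remaining outcomes.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{graph}&\text{outcome}&\text{model of }K_{3,4}\\ \hline
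F_4&m_3m_3'&\K{m_1m_1',\ m_2m_2',\ m_3m_3'}{c,h,c',h'}\\
&m_3c'&\K{c',\ h',\ cm_1hm_2}{m_1',m_2',m_3',m_3}\\
&m_3m_1'&\K{m_1',\ cm_2m_2',\ hm_3'}{m_1,m_3,c',h'}\\ \hline
E_{20}&m_1y_4&\K{m_1,\ m_2y_2,\ m_3y_3}{c,h,y_1,y_4}\\ \hline
E_{20}+m_1y_2&m_2y_1&\K{m_1,\ m_2,\ m_3y_3}{c,h,y_1,y_2}\\
&\text{(b), }k=3&\K{m_1,\ m_2,\ m_3y_3}{c,h,ty_1,y_2}\\
&m_2y_3&\K{y_3,\ hy_4,\ cm_1}{m_2,m_3,y_1,y_2}\\
&\text{(b), }k=4&\K{ty_3,\ hy_4,\ cm_1}{m_2,m_3,y_1,y_2}\\
&\text{(b), }k=1&\K{y_2,\ hy_4,\ cm_3y_3}{m_1,m_2,y_1,t}
\end{array}
\]
Again each row is a contradiction.
\end{proof}

The last lemma forbids a fifth connection between the two halves of $D_{17}$. Let $K_4^*$ be the complete graph on $x_1,\dots,x_4$ with the edge $x_1x_2$ subdivided by a vertex $w$.

\begin{lemma}\label{lem:five}
$G$ has no minor formed from $K_4^*$ and a disjoint complete graph on $y_1,\dots,y_4$ by joining each vertex of $K_4^*$ to one $y_i$, so that every $y_i$ is used.
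\end{lemma}
\begin{proof}
Suppose it has, and denote branch sets by capital letters. Let $\{i,j,k,l\}=\{1,2,3,4\}$. There are no disjoint connected sets $(B,B',L,M)$ outside $Y_1\cup\dots\cup Y_4$ such that $B$ and $B'$ are both adjacent to $L$, $M$ and $Y_i$, while $L$ is adjacent to $Y_j$, and $M$ to $Y_k$ and $Y_l$. Such a \emph{forbidden quadruple} would give $\K{Y_i,\,LY_j,\,M}{B,B',Y_k,Y_l}$.

Exactly two vertices of $K_4^*$ are joined to the same $y_i$. Up to symmetry there are five choices for these two. Four are \emph{easy cases}, excluded by the forbidden quadruples
\[
(X_1,X_2,W,X_3X_4),\quad (X_3,X_4,X_1,WX_2),\quad (W,X_3,X_1,X_2X_4),\quad (X_1,X_3,X_4,WX_2).
\]

In the fifth case, the joining edges are $wy_1$ and the four edges $x_iy_i$. Partition $V(G)$ into the branch sets and a set $T$ that realizes the edge $x_1y_1$: either $T$ is connected and adjacent to $X_1$ and $Y_1$, or $T$ is empty and $X_1$ is adjacent to $Y_1$. Choose the partition with $W\cup T$ maximal. The following hold for every such partition, also with the indices $3$ and $4$ exchanged.
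\begin{enumerate}
\item[(1)] $W$ is not adjacent to $Y_3$, and $T$ is not adjacent to $Y_2$ or $Y_3$. Otherwise, adding $T$ to $X_1$ gives an easy case.
\item[(2)] $W$ is not adjacent to $Y_2$, because of $\K{W,\,X_3Y_3,\,X_4Y_4}{X_1,X_2,Y_1,Y_2}$.
\item[(3)] $W$ is not adjacent to $X_3$, because of the quadruple $(W,X_1T,X_3,X_2X_4)$.
\item[(4)] $T$ is not adjacent to $X_2$ or $X_3$, because of the quadruple $(W,T,X_1X_4,X_2X_3)$.
\end{enumerate}
So $N(W\cup T)\subseteq X_1\cup X_2\cup Y_1$, and one of these three sets, $Z$, contains two vertices of $N(W\cup T)$. If $Z=X_2$, both are neighbors of $W$. The argument of Lemma~\ref{lem:raise} then enlarges $W$ or makes it adjacent to $X_3$, $X_4$ or $Y_2$, which is impossible.

Hence $Z$ is $X_1$ or $Y_1$. Partition it into connected sets $Z_W$ and $Z_T$, where $Z_W$ is adjacent to $W$, and $Z_T$ is adjacent to $T$ (or to the other of $X_1,Y_1$ if $T=\emptyset$). Assign each of the edges $x_1x_3,x_1x_4$, or each of $y_1y_2,y_1y_3,y_1y_4$, to a part that realizes it. Each part receives an edge, since otherwise we could add $Z_W$ to $W$ or $Z_T$ to $T$.

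If $Z=X_1$, say $Z_W$ receives $x_1x_3$. Moving $Z_W$ to $X_3$ produces the quadruple in (3). If $Z=Y_1$, some part receives just one edge $y_1y_j$. If this part is $Z_W$ and $j=2$, moving it to $W$ produces the model in (2). Otherwise, moving it to $Y_j$ and adding $T$ to $X_1$ produces an easy case.
\end{proof}

\section{Hamilton cycles in 4-connected graphs with no $K_{3,4}$ minor}\label{sec:four}

In this section we prove Theorem~\ref{thm:4}. Let $G$ be a counterexample with as few vertices as possible. By Lemma~\ref{lem:start} and Propositions~\ref{pro:E22} and~\ref{pro:D17}, $G$ has a model of $D_{17}$, with branch sets $X_i$ and $Y_i$. Its \emph{halves} are $X=X_1\cup\dots\cup X_4$ and $Y=Y_1\cup\dots\cup Y_4$.

\begin{claim}\label{cla:halves}
There is a spanning model in which $G[X]$ and $G[Y]$ are $2$-connected.
\end{claim}
\begin{proof}
An \emph{ear} of $Y$ is the non-empty interior of a path that has two distinct ends in $Y$ and no other vertex in $Y$. Starting from any model, add ears to $Y$ for as long as the enlarged set is a half of some model. At the end $G-Y$ is connected, since a component not containing $X$ would supply another ear. So we may take $X=V(G)\setminus Y$.

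Suppose that $z$ is a cut vertex of $G[X]$, say $z\in X_1$. Some component $D$ of $G[X]-z$ lies in $X_1$, and $D$ has at least three neighbors in $Y$. If $D$ is adjacent to $Y_1$, take an ear $E\subseteq D$ adjacent to $Y_1$, add it to $Y_1$, and replace $X_1$ by the component of $X_1-E$ containing $z$. If not, replace $X_1$ by $X_1-D$ and add any ear in $D$ to an adjacent $Y_j$. Either way we obtain a model, a contradiction.

Thus $G[X]$ is 2-connected. Now repeat the procedure with the halves exchanged. This makes $G[Y]$ 2-connected, and adding ears keeps $G[X]$ 2-connected.
\end{proof}

Fix such halves and edges $x_iy_i$ of $G$ with $x_i\in X_i$ and $y_i\in Y_i$. We call these eight vertices \emph{roots}. A \emph{division} of $X$ is any partition into four pairwise adjacent connected sets $X_i\ni x_i$, and similarly for $Y$. The following holds for both halves.
\begin{itemize}
\item[(C)] Given a division and $w\in X_i-x_i$, we can partition $X_i$ into connected sets $U\ni w$ and $R\ni x_i$, both adjacent to $X\setminus X_i$.
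\end{itemize}
To see this, take two disjoint paths in $G[X]$ from $\{w,x_i\}$ to $X\setminus X_i$, and extend their initial parts in $X_i$ to a partition of $X_i$.

\begin{claim}\label{cla:roots}
Only roots have neighbors in the other half. Consequently, a non-empty set of non-roots in one half has at least four neighbors in that half.
\end{claim}
\begin{proof}
Suppose that $w\in X_1-x_1$ has a neighbor in $Y$, and apply (C). One of $U,R$ is adjacent to two of $X_2,X_3,X_4$, and the other is adjacent to the third. These five sets form a model of $K_4^*$, contrary to Lemma~\ref{lem:five}.
\end{proof}

Call a half \emph{flat} if, for some three of its roots, it contains no tripod on them. A partition of $\{1,2,3,4\}$ into two pairs is \emph{realized} by a half if the corresponding pairs of roots are joined by two disjoint paths whose vertex sets partition that half.

\begin{claim}\label{cla:flat}
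A flat half realizes at least two of the three partitions.
\end{claim}
\begin{proof}
Suppose that $G[X]$ has no tripod on $x_1,x_2,x_3$. If $A\subseteq X\setminus\{x_1,x_2,x_3\}$ and $|A|\ge2$, then Claim~\ref{cla:roots}, applied to $A-x_4$, shows that $A$ has at least three neighbors in $X$. By Theorem~\ref{thm:disc}, $G[X]$ can be drawn in a disc with $x_1,x_2,x_3$ on the boundary.

Let $\{i,j,k\}=\{1,2,3\}$. Add or redraw the edge $x_jx_k$ so that it and $x_i$ lie on the outer cycle. Theorem~\ref{thm:path} gives an $x_i$--$x_4$ path through $x_jx_k$. This path contains all four roots, so it covers $X$ by Claim~\ref{cla:roots}. Deleting the edge $x_jx_k$ realizes a partition in which $i$ is not paired with $4$. No single partition has this property for all three $i$.
\end{proof}

If both halves are flat, choose different partitions realized by $X$ and by $Y$. The four paths and the edges $x_iy_i$ then form a Hamilton cycle. So we may assume that $G[X]$ has a tripod on every three of its roots. Tripods on corresponding roots of $X$ and $Y$ would combine into a $K_{3,4}$ minor, so $G[Y]$ has no tripod on any three of its roots.

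\begin{claim}\label{cla:K4}
$G[Y]$ is a complete graph on four vertices.
\end{claim}
\begin{proof}
Fix $i$ and take a division of $Y$ with $Y_i$ maximal. Suppose that a non-root $w\in Y_j$, $j\ne i$, has a neighbor in $Y_i$, and partition $Y_j$ into $U$ and $R$ by (C). If $U$ is adjacent to neither of the two remaining sets of the division, we can move it to $Y_i$, contrary to maximality. Otherwise the three sets other than $Y_j$ can be named $Y_a,Y_b,Y_c$ so that $R$ is adjacent to $Y_a$, and $U$ to $Y_b$ and $Y_c$. Then $U,Y_a$ is a pair on $R,Y_b,Y_c$, which yields a tripod. So there is no such $w$.

By Claim~\ref{cla:roots}, every component of $G[Y]-\{y_1,\dots,y_4\}$ is adjacent to all four roots, and therefore lies in $Y_i$. Hence the other three sets of the division are single roots, and these are pairwise adjacent. As $i$ was arbitrary, the roots of $Y$ form a $K_4$. Finally, a component as above would form, with $y_4$, a pair on $y_1,y_2,y_3$. So there is none.
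\end{proof}

\begin{claim}\label{cla:contract}
The graph $G/Y$, obtained by contracting $Y$ to one vertex, is $4$-connected.
\end{claim}
\begin{proof}
We first show that in a tripod of $G[X]$ on three roots, the fourth root is a hub. Suppose that a tripod on $x_1,x_2,x_3$ has sets $L_1,L_2,L_3$ and hubs $a,b\ne x_4$. Let $C$ be the component of $G[X]-\{a,b\}$ containing $x_4$. If $C$ meets some $L_i$, we can enlarge these sets so that, say, $x_4\in L_3$, and we have $\K{L_1y_1,\,L_2y_2,\,L_3}{a,b,y_3,y_4}$. Otherwise, as $G[X]$ is 2-connected, we have $\K{a,b,Y}{L_1,L_2,L_3,C}$.

A cut of $G/Y$ with at most three vertices must consist of the contracted vertex and a 2-cut $Z=\{s,s'\}$ of $G[X]$. Let $D$ be any component of $G[X]-Z$. By Claim~\ref{cla:roots} it contains a root, say $x_4$. Take a tripod on the other three roots, with hubs $x_4$ and $b$. Each $L_i$ is adjacent to $x_4$, so it meets $Z$ or lies in $D$. Hence one of them, say $L_3$, lies in $D$.

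It follows that $G[X]-Z$ has exactly two components, each containing two roots. So $L_1$ and $L_2$ each contain one vertex of $Z$, and $b$, being adjacent to $L_3$, lies in $D$. Restricting $L_1$ and $L_2$ gives a tripod in $G[D\cup Z]$ on $s$, $s'$ and a root. The other component yields such a tripod as well. Uniting the two at $s$ and at $s'$, and joining their third sets through $Y$, gives a $K_{3,4}$ minor.
\end{proof}

By the choice of $G$, the graph $G/Y$ has a Hamilton cycle. By Claim~\ref{cla:roots}, the neighbors of the contracted vertex on this cycle are two roots $x_i$ and $x_j$. Replacing that vertex by a Hamilton $y_i$--$y_j$ path of the complete graph $G[Y]$ gives a Hamilton cycle of $G$. This contradiction proves Theorem~\ref{thm:4}.

\begin{thebibliography}{99}

\bibitem{Archdeacon} D.~Archdeacon. A Kuratowski theorem for the projective plane. \emph{J. Graph Theory}, 5:243--246, 1981.

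\bibitem{DI} G.~Ding and P.~Iverson. Internally 4-connected projective-planar graphs. \emph{J. Combin. Theory Ser. B}, 108:123--138, 2014.

\bibitem{DM} G.~Ding and E.~Marshall. Minimal $k$-connected non-Hamiltonian graphs. \emph{Graphs Combin.}, 34:289--312, 2018.

\bibitem{JT} T.~Johnson and R.~Thomas. Generating internally four-connected graphs. \emph{J. Combin. Theory Ser. B}, 85:21--58, 2002.

\bibitem{Lo} O.-H.~S. Lo. On minors of non-hamiltonian graphs. arXiv:2506.20087, 2025.

\bibitem{Lo2} O.-H.~S. Lo. A characterization of graphs with no $K_{3,4}$ minor. arXiv:2603.27973, 2026.

\bibitem{LO} O.-H.~S. Lo and K.~Ozeki. Minors of non-hamiltonian polyhedra and the Herschel family. Manuscript, as quoted in~\cite{Lo}.

\bibitem{Pinter} J.~Pint\'er. Nowhere-zero 4-flows in graphs excluding a proper minor of the Petersen graph. arXiv:2607.22267, 2026.

\bibitem{RST} N.~Robertson, P.~Seymour, and R.~Thomas. Hadwiger's conjecture for $K_6$-free graphs. \emph{Combinatorica}, 13:279--361, 1993.

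\bibitem{TT} R.~Thomas and J.~M. Thomson. Excluding minors in nonplanar graphs of girth at least five. \emph{Combin. Probab. Comput.}, 9:573--585, 2000.

\bibitem{TY} R.~Thomas and X.~Yu. 4-connected projective-planar graphs are hamiltonian. \emph{J. Combin. Theory Ser. B}, 62:114--132, 1994.

\bibitem{Thomassen} C.~Thomassen. A theorem on paths in planar graphs. \emph{J. Graph Theory}, 7:169--176, 1983.

\bibitem{Tutte} W.~T. Tutte. A theorem on planar graphs. \emph{Trans. Amer. Math. Soc.}, 82:99--116, 1956.

\bibitem{Tutte2} W.~T. Tutte. How to draw a graph. \emph{Proc. London Math. Soc.}, 13:743--767, 1963.

\end{thebibliography}

\appendix
\section{The nineteen obstructions with a $K_{3,4}$ minor}\label{sec:list}

This appendix records the routine inspection behind Lemma~\ref{lem:start}, which~\cite{Lo} leaves to the reader. The 3-connected graphs on Archdeacon's list are given in graph6 format, with vertices $0,1,\dots$, where \texttt{a} stands for $10$. The graphs $D_{17}$, $E_{20}$, $E_{22}$ and $F_4$ are \verb|GlrHhs|, \verb|HhIWuRB|, \verb|H?]ufBo| and \verb|IXCO]FGb?|. Each of the others is followed by a model of $K_{3,4}$.

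\begin{verbatim}
Fvz~o     0,1,2   | 3,4,5,6       HFwO]Kf      7,24,35   | 0,1,6,8
FQ~~w     4,5,6   | 0,1,2,3       Hl`HGvV      8,04,26   | 1,3,5,7
GFzfF?    0,1,2   | 3,4,5,6       HhcIHmv      7,8,014   | 2,3,5,6
G?^vf_    5,6,7   | 0,1,2,3       I]q?a?n@o    1,68,059  | 2,3,4,7
GlvJ`k    1,3,57  | 0,2,4,6       IHIWuFGo_    6,05,12   | 3,4,7,9
GjlKJs    1,4,67  | 0,2,3,5       IXJWMC`Eg    2,5,679   | 0,1,3,4
GlfH]{    0,7,26  | 1,3,4,5       I]o__OF@o    25,36,47  | 0,1,8,9
HilKH`J   1,4,678 | 0,2,3,5       IhEGICRiw    9,17,345  | 0,2,6,8
HhI]ECZ   8,05,12 | 3,4,6,7       JhEIDSD?ga_  7,123,589 | 0,4,6,a
HiMIKSp   1,45,78 | 0,2,3,6
\end{verbatim}

\end{document}
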